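\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcounter{stepctr}
\newcommand{\step}[1]{\par\bigskip\refstepcounter{stepctr}\noindent Step \thestepctr: #1.\par}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\les}{\lessapprox}
\newcommand{\en}[1]{\mathrm{E}_{#1}}
\newcommand{\lbox}{\underline{\dim}_{\mathrm{B}}}
\newcommand{\ubox}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\dimh}{\dim_{\mathrm{H}}}

\begin{document}
\title[Sum-product estimates for fractal sets]{A short proof of sum-product estimates for fractal sets}
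\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subset\R$ have Hausdorff dimension $0<s\le 1/2$. Cushman and O'Regan proved that the upper box dimension of $AA$ and the lower box dimension of $A+A$ cannot both be less than $29s/23$, and obtained $33s/26$ for $A-A$. We give a short proof from the same incidence theorem. It yields the larger values $24s/19$ and $14s/11$.
\end{abstract}
\maketitle

\section{Introduction}

Every Borel subring of $\R$ has Hausdorff dimension $0$ or $1$. This answers a question of Erd\H{o}s and Volkmann \cite{EV}, and is due to Edgar and Miller \cite{EM} and to Bourgain \cite{Bou}. Bourgain's proof settled the discretised ring conjecture of Katz and Tao \cite{KT}, and so showed that a set of intermediate dimension grows by a definite amount under addition or multiplication. The size of this growth is still unknown.

Suppose that $\dimh A=s\in(0,1/2]$. Through the argument of Elekes \cite{Ele}, the Furstenberg set theorem of Ren and Wang \cite{RW} gives
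\[
\max\{\ubox(AA),\lbox(A+A)\}\ge 5s/4 .
\]
Demeter and O'Regan \cite{DO} passed the exponent $5/4$ in a variant involving $A/A$. Cushman and O'Regan \cite[Theorem 1.1]{CO} then raised the right-hand side above to $29s/23$, and to $33s/26$ with $A-A$ in place of $A+A$. For Ahlfors regular sets, Orponen and Shmerkin \cite{OS} have recently reached $3s/2$; see also \cite{CSWZ}. We assume no regularity here.

The purpose of this note is to give a short proof of the theorem of Cushman and O'Regan. The proof gives a little more.

\begin{theorem}\label{thm.dim}
If $A\subset\R$ has Hausdorff dimension $s\in(0,1/2]$, then
\begin{align*}
10\,\ubox(AA)+9\,\lbox(A+A)&\ge 24s,\\
6\,\ubox(AA)+5\,\lbox(A-A)&\ge 14s.
\end{align*}
In particular,
\begin{align*}
\max\{\ubox(AA),\lbox(A+A)\}&\ge 24s/19>29s/23,\\
\max\{\ubox(AA),\lbox(A-A)\}&\ge 14s/11>33s/26.
\end{align*}
\end{theorem}

Here $24/19=1.26315\ldots$ and $14/11=1.27272\ldots$. The coefficients are exactly those in the estimates of Li and Roche-Newton \cite{LR} for finite sets. We deduce Theorem \ref{thm.dim} from a discretised statement, whose terminology is recalled in Section \ref{sec.prelim}.

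\begin{theorem}\label{thm.dis}
Let $0<s\le1/2$ and $s\le u\le 3s/2$, and put
\[
t_+=\frac{24s-10u}{9},\qquad t_-=\frac{14s-6u}{5}.
\]
Let $\e>0$, and let $\de>0$ be small in terms of $s,u,\e$. Suppose that a compact set $A\subset[1/2,1]$ carries a $(\de,s,\de^{-\e})$-Frostman probability measure. Then, for each choice of sign, either
\[
N_\rho(AA)>\rho^{-u}\quad\text{for some }\de<\rho<\de^{13\e},
\]
or
\[
N_\de(A\pm A)>\de^{-t_\pm+13\e}.
\]
\end{theorem}

This also contains the discretised results \cite[Theorems 1.2 and 1.3]{CO}. To see this, use the uniform measure on a maximal $\de$-separated subset, double $\e$, and take $u=24s/19$ or $u=14s/11$.

Apart from Frostman's lemma and Ramsey's theorem, we quote only one result. It is the following incidence bound, which is also the main input of \cite{CO} and ultimately rests on \cite{RW}.

\begin{theorem}[{Demeter--O'Regan \cite[Theorem 1.3]{DO}}]\label{thm.inc}
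Let $0<s\le d<1$, $\sigma=\min\{s+d,2-s-d\}$ and $K_1,K_2,K_3\ge1$. Let $\cT$ be a family of $\rho$-tubes in a fixed bounded region of the plane. Suppose that their directions form a $(\rho,s,K_1)$-KT set, and that the tubes in each direction form a $(\rho,d,K_2)$-KT set. For $T\in\cT$ let $Y(T)$ be a $(\rho,\sigma,K_3)$-KT set of squares of the $\rho$-grid meeting $T$. Then
\[
\Big(\sum_{T\in\cT}\#Y(T)\Big)^3\les K_3(K_1K_2)^2\rho^{-s-d}\,\#\cT\,\Big(\#\bigcup_{T\in\cT}Y(T)\Big)^2 .
\]
\end{theorem}

Like \cite{CO}, we compare upper and lower bounds for additive energies, following the method of Schoen and Shkredov \cite{SS}. The obstacle is that Theorem \ref{thm.inc} has to be applied to tubes indexed by $A\times(A\pm A)$, while $A\pm A$ may be badly concentrated at scale $\de$. In \cite{CO} this is handled by passing to a uniform set of popular sums or differences, and bounding its concentration by a separate use of the Furstenberg set theorem. That refinement calls for a second kind of popular set. For sums, it is followed by a non-concentration estimate for a level set of a $7/4$-energy, and by a further incidence bound.

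We avoid all of these steps by changing the scale, which is allowed because $AA$ is assumed small throughout a range of scales. Take a cheapest cover of $A\pm A$, where a ball of radius $\rho$ costs $\rho^t$. The balls of any one radius are then automatically non-concentrated, an observation which goes back to Katz and Tao \cite{KT}. Colour a pair $x,y\in A$ by the radius used to cover $|x\pm y|$. By Ramsey's theorem a positive proportion of triangles have all three sides of one colour $\rho$, and triangles are all that the energy argument needs.

The choice of scale is the new point. At that scale we use two known estimates, both proved below in weighted form. Lemma \ref{lem.upper} is a version of \cite[Lemmas 3.3 and 3.4]{CO}, based on the configuration of Elekes. Lemma \ref{lem.lower} is a dual form of an inequality of Li (see \cite[Lemma 2.1]{LR}), which grew out of \cite{SS}. It takes one application of H\"older's inequality and, as in \cite{LR}, serves for both signs.

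\section{Preliminaries}\label{sec.prelim}

We write $N_\rho(E)$ for the number of intervals $[k\rho,(k+1)\rho)$, $k\in\Z$, that meet $E\subset\R$. Balls are closed. Implicit constants may depend on the exponents and on $\e$, but never on $\de$ or $\rho$. The notation $U\les V$ means that $U\le C_\eta\rho^{-\eta}V$ for every $\eta>0$. A measure on $\rho\Z$ is identified with its mass function, and $\|\cdot\|_p$ is the norm of $\ell^p(\rho\Z)$.

\begin{definition}
A $\rho$-separated set $P$ is a \emph{$(\rho,t,K)$-KT set} if
\[
\#(P\cap B(x,r))\le K(r/\rho)^t\quad\text{for all $x$ and all }r\ge\rho .
\]
For squares the condition refers to their centres, and for parallel tubes to their offsets. A measure $\lambda$ on $\R$ of total mass at most $1$ is \emph{$(\rho,t,K)$-Frostman} if
\[
\lambda(B(x,r))\le Kr^t\quad\text{for all $x$ and all }r\ge\rho .
\]
\end{definition}

We use Ramsey's theorem in its standard counting form.

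\begin{lemma}\label{lem.ramsey}
For each $k$ there is $c>0$ with the following property. Let $X_0,X_1,X_2$ be independent, identically distributed points of a compact set $A$, and let $A\times A$ have a symmetric Borel colouring with at most $k$ colours. Then there is a colour which, with probability at least $c$, is taken by all three pairs $(X_i,X_j)$, $i<j$.
\end{lemma}

\begin{proof}
Choose $n$ so that every $k$-colouring of the edges of the complete graph on $n$ vertices has a monochromatic triangle. Among $n$ independent points some triple is always monochromatic. By the union bound we may take $c^{-1}=k\binom n3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.dim} from Theorem \ref{thm.dis}]
Fix $0<s'<s$. One of the sets $A\cap\pm2^k[1/2,1]$, $k\in\Z$, has Hausdorff dimension greater than $s'$. Box dimensions are monotone, and unchanged by dilation and closure. We may therefore replace $A$ by a compact subset of $[1/2,1]$ with $\dimh A>s'$. Frostman's lemma gives a probability measure $\nu$ on $A$ with $\nu(B(x,r))\le Cr^{s'}$ for some $C$ and all $x,r$.

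Let $u>\ubox(AA)$, so that $u>s'$, and define $t_\pm$ using $s'$ and $u$. We claim that $\lbox(A\pm A)\ge t_\pm$. If $u>3s'/2$ this is trivial, since $t_\pm<s'$. Otherwise Theorem \ref{thm.dis} applies for each $\e>0$ and all small $\de$, and its first alternative fails, which gives the claim. Now let $u\to\ubox(AA)$ and then $s'\to s$.
\end{proof}

\section{The difference-product case}\label{sec.diff}

The three steps of this section work for either sign, so we keep the symbol $\pm$ until the end. Write $t=t_\pm$, and note that $s\le t\le 8s/5<1$. Let $\nu$ be the given measure on $A$, and suppose that both alternatives of Theorem \ref{thm.dis} fail. Then
\begin{equation}\label{eq.contra}
N_\de(A\pm A)\le\de^{-t+13\e},\qquad N_\rho(AA)\lesssim\rho^{-u}\quad(\de\le\rho\le\de^{13\e}).
\end{equation}
The endpoints may be included because the first bound forces $13\e<1$, and covering numbers at comparable scales are comparable.

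\step{Choosing the scale}

\begin{lemma}\label{lem.scale}
There are a scale $\rho\in[\de,\de^{13\e}]$, a $(\rho,s,2\de^{-\e})$-Frostman probability measure $\mu$ with support $A'\subset\rho\Z\cap[1/2,2]$, and a $(\rho,t,O(\de^{-\e}))$-KT set $S\subset\rho\Z\cap[-6,6]$ such that
\begin{equation}\label{eq.sizes}
N_\rho(A'A')\lesssim\rho^{-u},\qquad \#S\lesssim\de^{13\e}\rho^{-t},
\end{equation}
and such that independent points $X_0,X_1,X_2$ with law $\mu$ satisfy
\begin{equation}\label{eq.triangle}
\PP\big(X_1\pm X_0\in S,\ X_2\pm X_0\in S,\ X_1\pm X_2\in S\big)\ge c .
\end{equation}
Here $c>0$ depends only on $\e$.
\end{lemma}

\begin{proof}
Consider finite covers of $A\pm A$ by balls with radii in
\[
\cR=\{\de^{1-j\e}:j=0,1,2,\dots\},
\]
where a ball of radius $\rho$ costs $\rho^t$. By \eqref{eq.contra} some cover has total cost at most $\de^{13\e}$. Only finitely many smaller total costs are possible, so there is a cheapest cover. Each of its balls meets $A\pm A$ and has radius at most $\de^{13\e}$. In particular, at most $1+1/\e$ radii occur.

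Let $\Sigma_\rho$ be the set of centres of its balls of radius $\rho$. Then
\begin{equation}\label{eq.centres}
\rho^t\,\#\Sigma_\rho\le\de^{13\e},\qquad
\rho^t\,\#(\Sigma_\rho\cap B(x,r))\le(2\de^{-\e}r)^t\quad(r\ge\rho).
\end{equation}
Indeed, the balls counted in the second inequality lie in $B(x,2r)$, so they could be replaced by one ball with radius in $\cR\cap[2r,2\de^{-\e}r]$.

Colour $(x,y)\in A\times A$ by the least radius of a ball in the cover containing $|x\pm y|$, which is a point of $A\pm A$. Apply Lemma \ref{lem.ramsey} to points with law $\nu$, and let $\rho$ be the colour it provides. Let $\mu$ be the image of $\nu$ under $x\mapsto\rho\lceil x/\rho\rceil$, and let $S$ consist of the points of $\rho\Z$ within $3\rho$ of $\Sigma_\rho\cup(-\Sigma_\rho)$.

Rounding moves each point by less than $\rho$. Hence a pair of colour $\rho$ is sent to a pair $(x',y')$ with $x'\pm y'\in S$, which proves \eqref{eq.triangle}. For the same reason $\mu(B(x,r))\le\nu(B(x,2r))$ when $r\ge\rho$, and $A'A'$ lies within $3\rho$ of $AA$. The remaining claims now follow from \eqref{eq.contra} and \eqref{eq.centres}.
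\end{proof}

From now on we work in the group $\rho\Z$. Let $q$ be the law of $X_1-X_2$. It is even, and expanding the square shows that every finitely supported real function $f$ satisfies
\begin{equation}\label{eq.square}
\|\mu*f\|_2^2=\sum_{v,w}f(v)f(w)q(v-w).
\end{equation}
The two energies to be estimated are
\[
\en2=\|\mu*1_S\|_2^2,\qquad \en3=\|q\|_3^3 .
\]

\step{Energy upper bounds}

\begin{lemma}\label{lem.upper}
Let $s\le d<1$ and $K\ge2\de^{-\e}$. If $\lambda$ is a $(\rho,d,K)$-Frostman measure on $\rho\Z\cap[-6,6]$, then
\[
\|\mu*\lambda\|_3^3\les K^7\rho^{4s+d-2u}.
\]
\end{lemma}

\begin{proof}
Delete from $\mu$ and $\lambda$ all atoms of mass less than $\rho^3$. This leaves $\mu$ with mass at least $1/2$. It changes $\|\mu*\lambda\|_3$ by $O(\rho^2)$, which is acceptable since $4s+d-2u\le3$. The non-zero values of $\mu$, $\lambda$ and $\mu*\lambda$ now lie in $[\rho^6,1]$, so there are $O(\log(1/\rho))$ non-empty dyadic level sets
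\[
A_\alpha=\{\alpha\le\mu<2\alpha\},\quad
B_\beta=\{\beta\le\lambda<2\beta\},\quad
C_h=\{h\le\mu*\lambda<2h\}.
\]
It suffices to bound $h^3\#C_h$ for each $h$. Inserting an extra variable $a$ and pigeonholing, we find levels $\alpha,\beta,\gamma$ with
\begin{equation}\label{eq.levels}
h\,\#C_h\le2\sum_{a,b,a'}\mu(a)\lambda(b)\mu(a')1_{C_h}(a'+b)\les\alpha\beta\gamma I,
\end{equation}
where $I$ counts the triples $(a,b,a')\in A_\alpha\times B_\beta\times A_\gamma$ with $a'+b\in C_h$.

For $(a,b)\in A_\alpha\times B_\beta$ take the $\rho$-tube $T$ about the line $y=a(x-b)$. Let $Y(T)$ consist of the half-open grid squares containing the points
\[
(a'+b,\,aa'),\qquad a'\in A_\gamma,\quad a'+b\in C_h .
\]
Distinct $a'$ give squares in distinct columns, so $\sum_T\#Y(T)=I$. There are at most $1/(\alpha\beta)$ tubes. All the points lie in $C_h\times A'A'$, so by \eqref{eq.sizes} there are $O(\rho^{-u}\#C_h)$ squares in total.

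The directions, the tubes in one direction, and the squares of $Y(T)$ are parametrised by $A_\alpha$, by $B_\beta$, and by a subset of $A_\gamma$, respectively. These parametrisations are bi-Lipschitz because $a\in[1/2,2]$. Also $s\le\min\{s+d,2-s-d\}$, because $s\le1/2$. The Frostman conditions therefore let us apply Theorem \ref{thm.inc} with
\[
K_1\sim K\rho^s/\alpha,\qquad K_2\sim K\rho^d/\beta,\qquad K_3\sim K\rho^s/\gamma .
\]
Together with \eqref{eq.levels}, it gives
\begin{align*}
(h\,\#C_h)^3
&\les(\alpha\beta\gamma)^3\,\frac{K\rho^s}{\gamma}\Big(\frac{K^2\rho^{s+d}}{\alpha\beta}\Big)^2\frac{\rho^{-s-d}}{\alpha\beta}\,(\rho^{-u}\#C_h)^2\\
&=K^5\gamma^2\rho^{2s+d-2u}(\#C_h)^2 .
\end{align*}
Since $\gamma\le K\rho^s$, the lemma follows.
\end{proof}

We apply the lemma twice with $K\sim\de^{-\e}$, bounding the loss in $\les$ by $O(\de^{-\e})$. Taking $\lambda$ to be the reflection of $\mu$, and $d=s$, gives
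\begin{equation}\label{eq.E3}
\en3\lesssim\de^{-8\e}\rho^{5s-2u}.
\end{equation}
Next take $\lambda=\rho^t1_S$ and $d=t$. By Lemma \ref{lem.scale} this measure has mass at most $1$ and is $(\rho,t,O(\de^{-\e}))$-Frostman. Since $\|f\|_2^2\le\|f\|_1^{1/2}\|f\|_3^{3/2}$, we get
\begin{equation}\label{eq.E2}
\en2\le\rho^{-2t}\|\mu*\lambda\|_3^{3/2}\lesssim\de^{-4\e}\rho^{2s-u-3t/2}.
\end{equation}

\step{Energy lower bounds}

Let $\Omega$ be the event that $X_1\pm X_0$ and $X_2\pm X_0$ both lie in $S$.

\begin{lemma}\label{lem.lower}
For every $g\colon\rho\Z\to[0,\infty)$,
\[
\big(\EE[\,g(X_1-X_2)1_\Omega\,]\big)^3\le\en2\,\en3\,\|g\|_3^3 .
\]
\end{lemma}

\begin{proof}
Let $p$ be the law of $(X_1\pm X_0,X_2\pm X_0)$. The difference of the two coordinates is $X_1-X_2$, which has law $q$. The expectation equals $\sum p(v,w)g(v-w)$, summed over the pairs $(v,w)\in S^2$ with $p(v,w)>0$. For these pairs $q(v-w)>0$, so by H\"older's inequality the cube of this sum is at most
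\[
\Big(\sum q(v-w)\Big)\Big(\sum p(v,w)^2\Big)\Big(\sum p(v,w)\frac{g(v-w)^3}{q(v-w)}\Big).
\]
The first factor is at most $\en2$, by \eqref{eq.square}. The third is at most $\|g\|_3^3$, since $p$ gives mass $q(z)$ to the set $\{v-w=z\}$. The second is at most the probability that two independent samples from $p$ coincide. With primes denoting independent copies, that probability is
\[
\PP\big(X_1-X_1'=X_2-X_2'=\pm(X_0'-X_0)\big)=\sum_zq(z)^3=\en3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.dis} for $A-A$]
Take $g=1_S$ in Lemma \ref{lem.lower}. The expectation is then the probability in \eqref{eq.triangle}. By \eqref{eq.sizes}, \eqref{eq.E3} and \eqref{eq.E2},
\[
c^3\le\en2\,\en3\,\#S\lesssim\de^{\e}\rho^{7s-3u-5t/2}=\de^{\e},
\]
because $5t=14s-6u$. This is false for small $\de$.
\end{proof}

\section{The sum-product case}\label{sec.sum}

For sums, $X_1-X_2$ need not lie in $S$, so we use a different function $g$.

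\begin{proof}[Proof of Theorem \ref{thm.dis} for $A+A$]
We use Steps 1--3 with the plus sign and take $g=q$. Put $\mu_x(y)=\mu(y)1_S(x+y)$. Conditioning on $X_0=x$, and then using \eqref{eq.square} and the Cauchy--Schwarz inequality, we have
\begin{align*}
\EE[\,q(X_1-X_2)1_\Omega\,]&=\sum_x\mu(x)\|\mu*\mu_x\|_2^2\\
&\ge\frac1{\#S}\Big(\sum_x\sum_{z\in S}\mu(x)\,(\mu*\mu_x)(z)\Big)^2 .
\end{align*}
The double sum is $\PP(X_1+X_0\in S,\ X_1+X_2\in S)$, which is at least $c$ by \eqref{eq.triangle}. Since $\|q\|_3^3=\en3$, Lemma \ref{lem.lower} together with \eqref{eq.sizes}, \eqref{eq.E3} and \eqref{eq.E2} gives
\[
c^6\le\en2\,\en3^2\,(\#S)^3\lesssim\de^{19\e}\rho^{12s-5u-9t/2}=\de^{19\e},
\]
because $9t=24s-10u$. This too is false for small $\de$.
\end{proof}

\end{document}
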